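# The Hadwiger number of the hypercube and of Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest complete minor of the hypercube $Q_d$ has $(1+o(1))\sqrt{d\,2^d}$ vertices. The previous upper and lower bounds differed by a factor of order $\sqrt d$. We also determine asymptotically the Hadwiger number of all Hamming graphs, of high-dimensional grids, and of the Cartesian powers of any fixed connected graph. The proofs adapt the triangular colourings that Taranchuk and Timmons found for polarity graphs.

## 1. Introduction

The *Hadwiger number* $\eta(G)$ is the largest number of disjoint, connected, pairwise adjacent vertex sets in $G$. These sets are called *branch sets*. A colouring is *complete* if every two distinct colours appear on the ends of some edge. The *achromatic number* $\chi_a(G)$ is the largest number of colours in a proper complete colouring. Counting edges gives
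$$\eta(G),\ \chi_a(G)\le \sqrt{2e(G)}+1. \tag{1}$$
We write $|G|$ for the number of vertices, $\square$ for the Cartesian product, and $G^d$ for the $d$-th Cartesian power.

### Previous results

The study of the Hadwiger number of Cartesian products was proposed by Miller [12] in 1978. For the hypercube $Q_d=K_2^d$, even the order of magnitude has remained open. The best lower bound we know of is due to Kotlov [7]:
$$\eta(Q_d)\ge 2^{(d+1)/2}\quad(d\text{ odd}),\qquad \eta(Q_d)\ge 3\cdot 2^{(d-2)/2}\quad(d\text{ even}).$$
The known upper bounds are $(1+o(1))\sqrt d\,2^{d/2}$; see Chandran and Sivadasan [5] and Wood [17].

For Hamming graphs, Chandran, Kostochka and Raju [4] proved $\eta(K_n^2)=(1+o(1))n^{3/2}$. In general dimension, Wood [17] proved $\eta(K_n^d)\ge\lfloor n/2\rfloor\lfloor\sqrt n\rfloor^{d-1}$, which is below (1) by a factor of order at least $\sqrt d$. He also showed that the grid $P_n^d$ has Hadwiger number $\Theta_d(n^{d/2})$ for fixed $d\ge3$.

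Recent general theorems do not close these gaps. The bound of Wang and Yang [15] for subgraphs of Hamming graphs gives $\Omega(d^{-16}2^{d/2})$ for $Q_d$. Edge expansion in an $N$-vertex graph of degree $D$ guarantees at best order $\sqrt{ND/\log D}$, as random graphs show [8, 9].

### New results

Put $\mu(G)=\min\{\eta(G),\chi_a(G)\}$.

**Theorem 1.** There is an absolute constant $C$ such that $\mu(Q_d)^2\ge(d-C\log d)2^d$ for all $d\ge2$. In particular,
$$\eta(Q_d)=(1+o(1))\sqrt{d\,2^d}.$$

A graph is *$\Delta$-degenerate* if its vertices can be ordered so that each has at most $\Delta$ earlier neighbours.

**Theorem 2.** For every integer $\beta\ge1$ there is a constant $C_\beta$ with the following property. Let $n,d\ge2$, and let $G$ be a Cartesian product of $d$ connected $\Delta$-degenerate graphs, each with between $n^{1/\beta}$ and $n$ vertices. Then
$$\mu(G)^2\ge\Big(1-C_\beta\frac{\Delta\log^2d}{d}\Big)\,2e(G).$$

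Thus (1) is asymptotically sharp for products of many nontrivial connected graphs of bounded order. Also, $\eta(P_n^d)\sim\sqrt{2d(n-1)n^{d-1}}$ as $d\to\infty$, uniformly in $n\ge2$.

For Hamming graphs we obtain one formula that holds in every regime.

**Theorem 3.** If $n,d\ge2$ and $n^d\to\infty$ in any way, then
$$\eta(K_n^d)=(1+o(1))\sqrt{(d-1)(n-1)\,n^d}.$$

As a by-product, Theorem 1 gives the asymptotic answer to the hypercube partition problems of Ahlswede, Bezrukov, Blokhuis, Metsch and Moorhouse [1] and of Roichman [13]. Their constructions attain (1) up to the factors $1/\sqrt2$ for complete colourings and $1/(4\sqrt2)$ for proper complete colourings; see [14].

### Method

Taranchuk and Timmons [14] colour an algebraically defined graph by about half of the coordinates of each vertex. Finding an edge between two given colours then amounts to solving a triangular system with exactly one solution, so no edge is wasted. Passing to a polarity graph lets them use the same rule at both ends of an edge, which gains a factor $\sqrt2$.

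We build such a symmetric triangular system on a product graph, using a few of the factors as auxiliary variables. A few more factors are then used to make the colour classes connected, at almost no cost.

We also draw on three other ideas. Complete colourings and affine planes were used to construct minors in [17] and [4], respectively. Lemma 5 is a quantitative form of Wilson's cyclotomic method [16]. Lemma 7 is a rooted variant of the routing argument of Benjamini, Kalifa and Tzalik [3].

## 2. Tools

We use three elementary facts about Cartesian products. Average degree is additive. Degeneracy is subadditive, by the lexicographic order. A product of $k$-colourable graphs is $k$-colourable, by adding the colours modulo $k$.

We also use Ingham's theorem [6] in this form: for large $x$, there is a prime in $[x-x^{2/3},x]$.

For $\rho\in\mathbb F_q$, define $\ell_\rho:\mathbb F_q^2\to\mathbb F_q$ by $\ell_\rho(x,w)=w+\rho x$. Lines of different slopes meet once. That is, if $\rho\ne\rho'$, then for all $a,a'\in\mathbb F_q^2$ and $y,y'\in\mathbb F_q$, the system
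$$\ell_\rho(g+a)=y,\qquad \ell_{\rho'}(g+a')=y' \tag{2}$$
has exactly one solution $g\in\mathbb F_q^2$.

Call a colouring *full* if every two colours, equal or distinct, appear on the ends of some edge. Write $wF$ for the disjoint union of $w$ copies of $F$.

**Lemma 4.** Let $c$ be a full colouring of $F$ with $t$ colours, and let $\rho:V(F)\to\mathbb F_q$ be a proper colouring. Index the copies in $q^2F$ by $g\in\mathbb F_q^2$. Then $(v,g)\mapsto(c(v),\ell_{\rho(v)}(g))$ is a full colouring of $q^2F$ with $tq$ colours.

*Proof.* Given colours $(\alpha,y)$ and $(\alpha',y')$, take an edge $vv'$ with $c(v)=\alpha$ and $c(v')=\alpha'$. Since $\rho(v)\ne\rho(v')$, (2) supplies a suitable copy $g$. ∎

**Lemma 5.** Let $f\ge2$, and let $F$ be a $D$-degenerate graph with at most $f$ vertices and $m\ge1$ edges. There are a prime power $N$ with $f\le N\le f^{O(D)}$, a map $c:V(F)\to\mathbb F_N$, and a set $\Lambda\subseteq\mathbb F_N^*$ of size $(N-1)/(2m)$ such that every element of $\mathbb F_N^*$ has the form
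$$\lambda(c(u)-c(v)),\qquad \lambda\in\Lambda,\ uv\in E(F).$$
The implied constant is absolute.

*Proof.* By Linnik's theorem [11], there is a prime $p\equiv1\pmod{2m}$ with $p\le(2m)^{O(1)}\le f^{O(1)}$. Let $N$ be the least power of $p$ exceeding $f^{10D}$. Let $\theta$ be a multiplicative character of $\mathbb F_N$ of order $m$. Its kernel has even order, so $\theta(-1)=1$.

Let $j\le\min\{D,f\}$, let $a_1,\dots,a_j\in\mathbb F_N$ be distinct, and let $\zeta_1,\dots,\zeta_j$ be $m$-th roots of unity. The number of $x\notin\{a_1,\dots,a_j\}$ with $\theta(x-a_i)=\zeta_i$ for all $i$ is
$$\sum_{x\notin\{a_1,\dots,a_j\}}\ \prod_{i=1}^j\frac1m\sum_{r=0}^{m-1}\big(\theta(x-a_i)/\zeta_i\big)^r\ \ge\ \frac N{m^j}-j\sqrt N-j\ >\ f .$$
For the first inequality, expand the product and apply Weil's bound [10, Theorem 5.41] to each nontrivial term. This bound says that $|\sum_x\theta(g(x))|\le(j-1)\sqrt N$ if $m>1$ and $g$ is monic, is not an $m$-th power, and has at most $j$ distinct roots. The second inequality follows from $m^j\le f^{2D}$ and $\sqrt N\ge f^{5D}$.

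Assign the $m$-th roots of unity bijectively to the edges of $F$. By the count above, we can choose distinct values $c(v)$, in a degeneracy order, so that $\theta(c(u)-c(v))$ is the root assigned to $uv$ for every edge $uv$. Let $\Lambda$ contain one element from each pair $\{x,-x\}$ in $\ker\theta$. ∎

**Lemma 6** (Beneš [2]; see also [3]). Every permutation $\pi$ of a product $V_1\times\dots\times V_r$ of finite sets is a composition of $2r-1$ permutations, each changing only one coordinate. These coordinates can be taken to be $1,2,\dots,r,\dots,2,1$.

*Proof.* Use induction on $r$, and put $V'=V_2\times\dots\times V_r$. Form a bipartite multigraph on two copies of $V'$ with one edge for each point $v$, joining the projections of $v$ and $\pi(v)$. It is $|V_1|$-regular, so by König's theorem it has a proper edge colouring with colour set $V_1$. Change the first coordinate of each point to its colour. Then apply induction in each layer $\{a\}\times V'$. Finally, correct the first coordinate. ∎

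## 3. The main construction

Throughout this section, $G=G_1\square\cdots\square G_d$. The factors are connected and $k$-colourable, and satisfy $n^{1/\beta}\le|G_i|\le n$. Here $n,d,k\ge2$ and $\beta\ge1$ are integers. Put
$$L=\lceil\log_2d\rceil+2,\qquad Z=n^L,\qquad h=\beta L .$$
Then $Z\ge2nd$, so $G$ has maximum degree less than $Z/2$. A product of $jh$ factors has between $Z^j$ and $Z^{\beta j}$ vertices. A *block* is a product of exactly $12h$ factors.

Call a graph $R$ with a root $o$ a *switch* if the following holds. For every product $X$ of some of the $G_i$ and every partition of $V(X)$, there are disjoint connected sets $D_U$ in $X\square R$, one for each part $U$, with $U\times\{o\}\subseteq D_U$. By disjointness, $D_U$ then meets $V(X)\times\{o\}$ in exactly $U\times\{o\}$.

**Lemma 7.** Every product of $2h$ factors is a switch, for a suitable root.

*Proof.* Since $2h\ge\beta+L$, the product contains $P\square Q_L$, where $P$ is connected and $|P|\ge n$. Take a Hamilton cycle of $Q_L$ and label its vertices in order by $\mathbb Z_{2\tau}$, where $\tau=2^{L-1}\ge2d$. The root is any vertex of $V(P)\times\{0\}$. Regard the vertex set of each factor of $X$ as a subset of $V(P)$.

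Choose a permutation $\pi$ of $V(X)$ whose orbits are the given parts. By Lemma 6, padded with identities, $\pi=\pi_\tau\cdots\pi_1$, where $\pi_j$ changes only the coordinate $i_j$.

For $v\in V(X)$, put $v^0=v$ and $v^j=\pi_j(v^{j-1})$. Let $X_j(v)$ be the fibre of $X$ through $v^{j-1}$ in direction $i_j$. It is connected and contains $v^j$. Let $a_j(v)\in V(P)$ be the $i_j$-th coordinate of $v^{j-1}$. Define
$$D_v=\bigcup_{j=1}^{\tau}\Big(\{v^{j-1}\}\times V(P)\times\{2j-2\}\ \ \cup\ \ X_j(v)\times\{a_j(v)\}\times\{2j-1\}\Big).$$

The sets $D_v$ are disjoint, because $X_j(v)$ and $a_j(v)$ determine $v^{j-1}$, which determines $v$. Each of the $2\tau$ displayed pieces is connected and adjacent to the next, so $D_v$ is connected. The last piece of $D_v$ is adjacent to the first piece of $D_{\pi(v)}$. So we may take $D_U=\bigcup_{v\in U}D_v$. ∎

**Proposition 8.** Let $0\le\gamma\le\frac12$ and let $\kappa$ be a positive integer. Suppose that the following holds for every nonempty disjoint union $F$ of copies of blocks with $|F|\le Z^{12\beta+3}$. There are an abelian group $\Gamma$ with $Z^4\le|\Gamma|\le Z^\kappa$ and maps $c_\lambda:V(F)\to\Gamma$, for $\lambda\in\Lambda$, such that:

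1. $(1-\gamma)\,2e(F)\,|\Lambda|\le|\Gamma|$;
2. all but at most $Z^{-4}|\Gamma|$ elements of $\Gamma$ are *edge differences*, that is, of the form $c_\lambda(u)-c_\lambda(v)$ with $uv\in E(F)$.

Then
$$\mu(G)^2\ge\Big(1-\gamma-O_\beta\Big(\frac{(k+\kappa)\log d}{d}\Big)\Big)\,2e(G).$$

*Proof.* We may assume that $(k+\kappa)(\log d)/d$ is sufficiently small in terms of $\beta$, as otherwise there is nothing to prove. In particular, $d$ is large and $k<d$.

Put $\varepsilon=Z^{-2}$. By Ingham's theorem, for each real $x\ge Z^6$ there is a prime in $[(1-\varepsilon)x,x]$. We call it a *prime just below $x$*. Such a prime exceeds $Z^4$, and hence exceeds $k$. Note that $(1-\varepsilon)^{O(d)}=1-O(1/d)$.

Write $G=H\square A\square B$, where:

- $B$ has $(12+(\beta+1)(8k+2))h$ factors;
- $A$ has between $(2\kappa+12\beta+15)h$ and $(2\kappa+12\beta+27)h$ factors;
- $H=H_1\square\cdots\square H_m$ is a product of blocks.

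Use the factors of smallest average degree for $A$ and $B$. Then
$$2e(H)|A||B|\ge\Big(1-O_\beta\Big(\frac{(k+\kappa)\log d}{d}\Big)\Big)\,2e(G). \tag{3}$$

### Step 1. A triangular colouring

We show that $G'=H\square A$ has a full colouring with $t$ colours, where
$$t^2\ge(1-O(1/d))(1-\gamma)\,2e(H)|A|. \tag{4}$$

Let $\Omega$ be a set of size $Z^{12\beta+2}$. For each $j$, let $q_j$ be a prime just below $\sqrt{|H_j|}$, and put
$$r_j=\lfloor|\Omega|/|H_j|\rfloor\ge(1-\varepsilon)|\Omega|/|H_j|.$$
Since $q_j^2\le|H_j|$ and $r_jq_j^2\le|\Omega|$, we can fix surjections
$$\varphi_j:V(H_j)\to\mathbb F_{q_j}^2,\qquad (a_j,\pi_j):\Omega\to[r_j]\times\mathbb F_{q_j}^2 .$$

Let $F$ be the disjoint union of the graphs $r_jH_j$. Write its vertices as $(j,a,v)$, with $a\in[r_j]$ and $v\in V(H_j)$. As $|F|\le d|\Omega|\le Z^{12\beta+3}$, the hypothesis gives $\Gamma$ and $(c_\lambda)_{\lambda\in\Lambda}$. Fix a map $\sigma:\Gamma\to\{0,\dots,Z^4-1\}$ whose fibres have size at most $2Z^{-4}|\Gamma|$.

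Take $W_0=|\Gamma||\Lambda||\Omega|$ disjoint copies of $H$, indexed by $(z,\lambda,\omega)\in\Gamma\times\Lambda\times\Omega$. In the copy $(z,\lambda,\omega)$, give the vertex $(v_1,\dots,v_m)$ the colour $(s,y_1,\dots,y_m)$, where
$$s=z+\sum_{j=1}^m c_\lambda(j,a_j(\omega),v_j),\qquad y_j=\ell_{\sigma(s)}\big(\varphi_j(v_j)+\pi_j(\omega)\big)\in\mathbb F_{q_j}. \tag{5}$$
There are $t_0=|\Gamma|\prod_jq_j$ colours.

Call an ordered pair of colours $(s,y),(s',y')$ *good* if $s-s'$ is an edge difference and $\sigma(s)\ne\sigma(s')$. Every good pair appears on an edge $vv'$, because (5) can be solved in the following order.

1. Write $s-s'=c_\lambda(i,a,v_i)-c_\lambda(i,a,v_i')$ with $v_iv_i'\in E(H_i)$. This chooses $\lambda,i,a,v_i,v_i'$.
2. By (2), there is $g\in\mathbb F_{q_i}^2$ with $\ell_{\sigma(s)}(\varphi_i(v_i)+g)=y_i$ and $\ell_{\sigma(s')}(\varphi_i(v_i')+g)=y_i'$. Choose $\omega$ with $a_i(\omega)=a$ and $\pi_i(\omega)=g$.
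3. For each $j\ne i$, use (2) and the surjectivity of $\varphi_j$ to choose $v_j=v_j'$ satisfying the equations for both $y_j$ and $y_j'$.
4. Choose $z$ so that the first colour coordinate of $v$ is $s$. That of $v'$ is then $s'$.

Next we count edges. By hypothesis 1,
$$(1-\gamma)\,2e(W_0H)=(1-\gamma)|\Gamma||\Lambda||H|\sum_j\frac{|\Omega|}{|H_j|}\,2e(H_j)\le\frac{|\Gamma|^2|H|}{1-\varepsilon}\le\frac{t_0^2}{(1-\varepsilon)^{2m+1}}. \tag{6}$$

At most $3Z^{-4}t_0^2$ ordered pairs are not good. The good pairs appear on distinct oriented edges, and there are at most $W_0|H|Z/2$ oriented edges. So $t_0^2\le W_0|H|Z$, and at most $3W_0|H|Z^{-3}$ pairs are not good.

The copies in $H$ of one edge of one factor form a matching of size at least $|H|/Z$. Hence $\lceil3\varepsilon W_0\rceil$ further copies of $H$ provide a separate matching edge for each remaining pair. Colour the ends of that edge with the pair, and colour the unused vertices arbitrarily. This gives a full colouring of $WH$ with $t_0$ colours, where $W\le(1+4\varepsilon)W_0$.

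Since $|\Lambda|\le|\Gamma|$, we have $W\le Z^{2\kappa+12\beta+3}\le|A|/Z^{12}$. Let $p$ be a prime just below $\sqrt{|A|/W}$. The graph $G'$ contains $p^2W$ disjoint copies of $H$. By Lemma 4, it has a full colouring with $t=t_0p$ colours. Now (6) gives (4).

Fix this full colouring $c$ of $G'$, and fix a proper colouring $\rho:V(G')\to[k]$.

### Step 2. Connected lines in $B$

We construct an index set $Y$ with
$$|Y|^2\ge(1-O(1/d))|B|, \tag{7}$$
a set $T\subseteq V(B)$ containing disjoint switches $R^y$ with roots $o^y$ for $y\in Y$, and sets $N_{i,y}\subseteq V(B)$ for $i\in[k]$ and $y\in Y$. They will satisfy:

- **(a)** for each $i$, the sets $N_{i,y}$ are connected and pairwise disjoint;
- **(b)** $N_{i,y}\cap T=\{o^y\}$;
- **(c)** $N_{i,y}\cap N_{i',y'}\ne\emptyset$ whenever $i\ne i'$.

Write $B=B_0\square B_1\square\cdots\square B_k$ with $B_j=R_j\square S_j$. Each $R_j$ has $2h$ factors, so it is a switch. For $j\ge1$, $S_j$ has $6h$ factors. The graph $S_0$ has the remaining $(12+\beta(8k+2))h$ factors, so
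$$|S_0|\ge Z^{12}|R_0||B_1|\cdots|B_k|. \tag{8}$$

For $j\ge1$, choose a vertex $s_j$ such that $S_j-s_j$ is connected. Put $B_j^*=R_j\square(S_j-s_j)$. This graph is connected, and $|B_j^*|\ge(1-\varepsilon)|B_j|$. The vertex $o_j=(\text{root of }R_j,\,s_j)$ has a neighbour in $B_j^*$.

For $j\ge1$, let $p_j$ be a prime just below $|B_j^*|$. Let $p_0$ be a prime just below $\sqrt{|B_0|/(p_1\cdots p_k)}$; this number is at least $Z^6$ by (8). Put $Y=\prod_{j=0}^k\mathbb F_{p_j}$. Then
$$(1-\varepsilon)^{2k+2}|B|\le|Y|^2\le|B|\le|S_0|^2,$$
which gives (7).

Let $T=V(B_0)\times\{o_1\}\times\dots\times\{o_k\}$. It contains $|S_0|\ge|Y|$ disjoint copies of $R_0$. Choose the switches $R^y$ among them.

Let $B^*=B_0\square B_1^*\square\cdots\square B_k^*$. Fix surjections $x_j:V(B_j^*)\to\mathbb F_{p_j}$ for $j\ge1$, and a surjection
$$(x_0,w_0,w_1,\dots,w_k):V(B_0)\to\mathbb F_{p_0}^2\times\mathbb F_{p_1}\times\dots\times\mathbb F_{p_k}.$$
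Each vertex $b=(b_0,\dots,b_k)$ of $B^*$ now has coordinates $(x_j,w_j)_{j=0}^k$, and all values of these coordinates occur. For $i\in[k]$ and $y\in Y$, put
$$M_{i,y}=\{b\in V(B^*):\ w_j+(i-j)x_j=y_j\ \text{ for }0\le j\le k\}.$$
For fixed $i$, these sets are disjoint. By (2), $M_{i,y}$ meets $M_{i',y'}$ whenever $i\ne i'$.

It remains to enlarge them to connected sets. Fix $i$. The equations defining $M_{i,y}$ do not involve $x_i$. So $M_{i,y}$ is a union of fibres obtained by letting $b_i$ range over $B_i^*$. Each such fibre is connected and adjacent to its *foot*, the vertex obtained by setting $b_i=o_i$.

The feet lie in $T_i=\{b\in V(B):b_i=o_i\}$, which contains $T$. No foot lies in $T$, since $k\ge2$. Partition $T_i$ as follows. For each $y$, one part consists of $o^y$ and the feet of the fibres in $M_{i,y}$. All other parts are singletons.

The vertices $b$ with $b_i\in V(R_i)\times\{s_i\}$ induce a copy of $X\square R_i$, where $X$ is the product of the $B_j$ with $j\ne i$. This copy is disjoint from $B^*$, and its root layer is $T_i$. Apply the switch property of $R_i$ to our partition. Let $N_{i,y}$ be the union of $M_{i,y}$ and the resulting connected set that contains $o^y$. Then (a), (b) and (c) hold.

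### Step 3. The branch sets

For each $y\in Y$, apply the switch property in $G'\square R^y$ to the colour classes of $c$. We obtain disjoint connected sets $D_{\alpha,y}\supseteq c^{-1}(\alpha)\times\{o^y\}$. In $G=G'\square B$, define
$$V_{\alpha,y}=D_{\alpha,y}\ \cup\bigcup_{v:\,c(v)=\alpha}\{v\}\times N_{\rho(v),y}.$$

Each $V_{\alpha,y}$ is connected, since $\{v\}\times N_{\rho(v),y}$ is connected and contains $(v,o^y)\in D_{\alpha,y}$.

The sets $V_{\alpha,y}$ are pairwise disjoint. Indeed, the sets $D_{\alpha,y}$ are disjoint and lie in $V(G')\times T$. The sets $\{v\}\times N_{\rho(v),y}$ are disjoint by (a). By (b), each of them meets $V(G')\times T$ only in $(v,o^y)$, which belongs to $D_{c(v),y}$.

Finally, take $(\alpha,y)\ne(\alpha',y')$. Since $c$ is full, there is an edge $vv'$ of $G'$ with $c(v)=\alpha$ and $c(v')=\alpha'$. As $\rho(v)\ne\rho(v')$, (c) gives a vertex $b\in N_{\rho(v),y}\cap N_{\rho(v'),y'}$. The edge $(v,b)(v',b)$ joins $V_{\alpha,y}$ to $V_{\alpha',y'}$.

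Thus $\eta(G)\ge t|Y|$. With (3), (4) and (7), this proves the claimed bound for $\eta$.

### Step 4. The achromatic number

Choose an independent set $I$ in $B$ of size $\lceil|B|/Z^3\rceil$. Its closed neighbourhood has at most $2\varepsilon|B|$ vertices. Let $q$ be a prime just below $\sqrt{(1-2\varepsilon)|B|}$. Then $q^2\ge(1-4\varepsilon)|B|$. Also $q\ge Z^{10}$, since $|B|\ge Z^{48}$.

Take $q^2$ vertices outside the closed neighbourhood of $I$, and identify them with $\mathbb F_q^2$ by a uniformly random bijection. Colour the corresponding copies of $G'$ as in Lemma 4. All pairs of the $tq$ colours appear on edges.

An edge inside a coloured copy is monochromatic with probability at most $1/q$. An edge between two coloured copies is monochromatic with probability $1/(q+1)$. So some bijection gives at most $Z|G|/q$ monochromatic edges. Uncolour one end of each. The resulting partial colouring is proper, and at most $Z^2|G|/q\le|G|/Z^8$ pairs of distinct colours no longer appear on an edge.

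The set $V(G')\times I$ is uncoloured and has no coloured neighbour. It spans at least $|G|/(2Z^3)$ edges, so a greedy choice gives an induced matching in it of size at least $|G|/(4Z^5)$. Place each missing pair on its own matching edge. We now have a proper complete colouring of an induced subgraph with $tq$ colours.

Extend this colouring one vertex at a time. Use an existing colour if one is absent from the neighbourhood of the vertex, and a new colour otherwise. The colouring stays proper and complete. Hence $\chi_a(G)\ge tq$, and (3) and (4) finish the proof. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* The factors are $k$-colourable with $k=\Delta+1$. Every disjoint union $F$ of blocks is $12h\Delta$-degenerate. Apply Lemma 5 with $f=Z^{12\beta+3}$, and take $\Gamma=(\mathbb F_N,+)$ and $c_\lambda=\lambda c$. The hypothesis of Proposition 8 holds with $\gamma=0$ and $\kappa=O_\beta(\Delta\log d)$. ∎

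*Proof of Theorem 1.* We may assume that $d$ is large. Here $n=k=2$, $\beta=1$ and $Z=2^L$. We must treat $F=rQ_b$, where $b=12L$ and $1\le r\le Z^{15}$. Take
$$\Gamma=\mathbb Z_{2rZ^4+1}\times\mathbb F_2^{2L}\times\mathbb F_2^{b-1},$$
so that $Z^4\le|\Gamma|\le Z^{34}$.

Cover $\mathbb F_2^{2L}$ by $\lceil Z^2/b\rceil$ lists $g=(g_1,\dots,g_b)$. Let $\Lambda$ consist of the pairs $(g,a)$, where $g$ is one of these lists and $0\le a<Z^4$. For $v\in V(Q_b)$, let $\delta(v)\in\{0,1\}$ be the parity of its weight. On the $j$-th copy of $Q_b$, where $1\le j\le r$, define
$$c_{g,a}(v)=\Big(\delta(v)(ar+j),\ \ \sum_{i=1}^b v_ig_i,\ \ \delta(v)(v_1,\dots,v_{b-1})\Big).$$

An edge in direction $i$ with odd end $v$ gives the two differences
$$\big(\pm(ar+j),\ g_i,\ (v_1,\dots,v_{b-1})\big).$$
So every element of $\Gamma$ with nonzero first coordinate is an edge difference. Moreover,
$$2e(F)|\Lambda|=rb2^bZ^4\lceil Z^2/b\rceil\le(1+b/Z^2)|\Gamma|.$$
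Proposition 8 applies with $\kappa=34$ and $\gamma=b/Z^2=O(1/d)$. This gives the lower bound, and (1) gives the matching upper bound. ∎

## 5. Proof of Theorem 3

### The upper bound

Suppose that $K_n^d$ has a complete minor with $t$ branch sets. A *line* is a copy of $K_n$ obtained by varying one coordinate. A connected set of size $s$ meets at most $(d-1)s+1$ lines. To see this, build the set one vertex at a time along a spanning tree: each vertex after the first lies on at most $d-1$ new lines.

Let $t_\ell\le n$ be the number of branch sets meeting the line $\ell$. Any two branch sets meet a common line, so
$$t(t-1)\le\sum_\ell t_\ell(t_\ell-1)\le(n-1)\big((d-1)n^d+t\big).$$
Hence $t\le\sqrt{(d-1)(n-1)n^d}+n$. The last term is negligible as $n^d\to\infty$.

For the lower bound, by passing to subsequences it suffices to treat two cases: $d\to\infty$ with $n$ arbitrary, and $d$ fixed with $n\to\infty$.

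### The lower bound when $d\to\infty$

If $n\le\sqrt d$, apply Theorem 2 with $\Delta=n-1$ and $\beta=1$. So assume that $n>\sqrt d$.

Fix $k\ge2$, and let $U$ be the balanced complete $k$-partite graph on $n$ vertices. Then $e(U^d)\ge(1-1/k)e(K_n^d)$. We apply Proposition 8 to $U^d$ with $\beta=1$. We must treat $F=rU^b$, where $b=12L$ and $|F|\le Z^{15}$.

By Ingham's theorem, there is a prime $q\le n/k$ with $q/\lceil n/k\rceil=1-O_k(d^{-1/6})$. Put $F_0=rK_k^b$, and fix a proper colouring $\rho:V(F_0)\to\mathbb F_q$. Apply Lemma 5 to $F_0$ with $f=Z^{15}$ and $D=bk$, obtaining $N$, $c$ and $\Lambda$. Let
$$\Gamma=\mathbb F_N\times\mathbb F_q^b\times\mathbb F_q,\qquad\text{so that}\qquad Z^{15}\le N\le|\Gamma|\le Z^{O(k\log d)}.$$

Choose $q$ vertices in each part of $U$ and identify them with $\mathbb F_q$. This identifies a subset of $V(F)$ with $V(F_0)\times\mathbb F_q^b$. On this subset, put
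$$c_\lambda(a,x)=\Big(\lambda c(a),\ \rho(a)x,\ \sum_jx_j\Big),$$
and put $c_\lambda=0$ elsewhere.

Let $aa'$ be an edge of $F_0$ in direction $i$, and let $e_i$ be the $i$-th unit vector. For all $x\in\mathbb F_q^b$ and $\delta\in\mathbb F_q$, the vertices $(a,x)$ and $(a',x-\delta e_i)$ are adjacent in $F$. They give the difference
$$\big(\lambda(c(a)-c(a')),\ \ (\rho(a)-\rho(a'))x+\rho(a')\delta e_i,\ \ \delta\big).$$
This system is again triangular: solve for $\lambda,a,a'$, then for $\delta$, then for $x$. So every element of $\Gamma$ with nonzero first coordinate is an edge difference.

Since $e(F)\le e(F_0)\lceil n/k\rceil^{b+1}$, hypothesis 1 holds with
$$\gamma=1-(q/\lceil n/k\rceil)^{b+1}=o(1).$$
Proposition 8 now gives $\eta(K_n^d)^2\ge(1-1/k-o(1))\,d(n-1)n^d$. As $k$ is arbitrary, this case is complete.

### The lower bound when $d$ is fixed

Fix $k\ge2$ and a prime $p\ge k$. Let $F=K_k^{d-1}$, with a proper colouring $\rho:V(F)\to\{0,\dots,k-1\}$.

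We first claim that, as $W\to\infty$, the graph $WF$ has a full colouring $c$ with $t$ colours, where
$$t^2\ge(1-o(1))\,2We(F). \tag{9}$$
Lemma 5 gives arbitrarily large $N$, with a map $c_0$ and a set $\Lambda$. Colour $N|\Lambda|$ copies of $F$ by the maps $z+\lambda c_0$, for $z\in\mathbb F_N$ and $\lambda\in\Lambda$. Add one monochromatic copy in each colour. This is a full colouring of $W_1F$ with $N$ colours, where $2W_1e(F)=N^2+O_F(N)$. Apply Lemma 4 with the largest prime at most $\sqrt{W/W_1}$. Letting $W\to\infty$ and then $N\to\infty$ proves (9).

**The colouring.** Put $W=\lfloor n/(p^2+4d^2p)\rfloor$, and let $q$ be the largest prime with $kq^2\le n$. We work in $X\square K_n$, where $X=K_{kq^2}^{d-1}$.

Identify the vertex set of each factor of $X$ with $[k]\times\mathbb F_q^2$. A vertex of $X$ is then a pair $(a,x)$, with $a\in V(F)$ and $x=(x_1,\dots,x_{d-1})\in(\mathbb F_q^2)^{d-1}$. In the last factor $K_n$, label $Wp^2$ vertices by the pairs $(\omega,g)\in[W]\times\mathbb F_p^2$. At least $4d^2Wp$ vertices of $K_n$ remain; call them *spare*.

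Give the vertex $(a,x,\omega,g)$ the colour
$$\Big(c(\omega,a),\ \ \sum_{j=1}^{d-1}x_j,\ \ \big(\ell_{\rho(a)}(x_j)\big)_{j=2}^{d-1},\ \ \ell_{\rho(a)}(g)\Big).$$
There are $tq^dp$ colours. Given two of them, we find an edge between them as follows.

1. Choose a copy $\omega$ and an edge $aa'$ of $F$ that realise the first coordinates. Let $i$ be the direction of $aa'$.
2. Require $x_j'=x_j$ for $j\ne i$. The two prescribed sums then determine $x_i'-x_i$.
3. Use (2) to determine $x_2,\dots,x_{d-1}$ and $g$. The prescribed sum then determines $x_1$.

The vertices $(a,x,\omega,g)$ and $(a',x',\omega,g)$ are adjacent and have the given colours.

**Connecting the classes.** Over each vertex $(a,x)$ of $X$, the coloured vertices split into $Wp$ monochromatic cliques, according to the values of $\omega$ and $\ell_{\rho(a)}(g)$. Arrange the cliques of each colour cyclically. For each clique, draw an arc from its projection in $X$ to the projection of the next clique. This directed multigraph, which may have loops, has all in-degrees and out-degrees equal to $Wp$. By König's theorem, it splits into $Wp$ permutations of $V(X)$.

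Apply Lemma 6 to each of these permutations. The factors of $X$ are complete, so the trajectory of a point is a connected set. Thus each arc receives a connected set of at most $2d$ vertices of $X$ that contains both of its ends. Each vertex of $X$ lies in at most $2dWp$ of these sets. So each set meets fewer than $4d^2Wp$ others.

Greedily assign a spare vertex to each set, so that intersecting sets receive different spare vertices. Place each set in the copy of $X$ at its spare vertex. The placed sets are disjoint and uncoloured, and each is adjacent to the two cliques that define its arc. Adding them to the corresponding colour classes makes every class connected.

By (9) and $q^2\sim n/k$, we obtain
$$\eta(K_n^d)^2\ge t^2q^{2d}p^2\ge(1-o(1))\,\frac{1-1/k}{1+4d^2/p}\,(d-1)\,n^{d+1}.$$
Since $k$ and $p$ can be arbitrarily large, Theorem 3 follows. ∎

## 6. Remaining questions

Wood's general upper bound [17] gives $\eta(Q_d)\le\sqrt{(d-2)2^d}+3$. So $d-\eta(Q_d)^2/2^d$ lies between $2-o(1)$ and $O(\log d)$. We do not know whether it is bounded. For grids, Theorem 2 gives the asymptotic value as $d\to\infty$, but it does not determine the constant in $\eta(P_n^d)=\Theta(n^{d/2})$ for a fixed $d$.
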